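\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathscr L}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A convexity proof for the semigeostrophic equations]{A convexity proof of global existence\\ for the semigeostrophic equations\\ in three dimensional convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ambrosio, Colombo, De Philippis and Figalli on global Eulerian solutions of the semigeostrophic equations in convex domains of $\R^3$. Regularity in time is deduced from Fenchel's inequality, without linearizing the Monge-Amp\`ere equation and without approximating the solution. The same argument yields the boundary condition on the velocity in its usual weak form.
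\end{abstract}

\maketitle

\section{Introduction}

The semigeostrophic equations describe flows of the atmosphere and of the ocean at scales where rotation dominates. Let the fluid fill a bounded convex open set $\Omega\subset\R^3$, with velocity $u_t$ and pressure $p_t$ (a subscript $t$ always means evaluation at time $t$). In terms of $P_t(x):=p_t(x)+\frac12(x_1^2+x_2^2)$, the equations are
\begin{equation}\label{eq:SG}
\begin{cases}
\partial_t\nabla P_t+\nabla^2P_t\,u_t=J(\nabla P_t-x)&\text{in }\Omega,\\
\nabla\cdot u_t=0&\text{in }\Omega,\\
u_t\cdot\nu_\Omega=0&\text{on }\partial\Omega,
\end{cases}
\qquad
J:=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix},
\end{equation}
where $\nu_\Omega$ is the outer normal and $P_0$ is prescribed. Following the stability principle of Cullen and Purser \cite{CP}, one looks for solutions with $P_t$ convex.

Write $\Leb_\Omega$ for the uniform probability measure on $\Omega$ and $P_t^*$ for the convex conjugate of $P_t$. The change of variables $y=\nabla P_t(x)$ formally turns \eqref{eq:SG} into the \emph{dual problem}
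\begin{equation}\label{eq:dual}
\begin{cases}
\partial_t\rho_t+\nabla\cdot(U_t\rho_t)=0,\\
U_t(y)=J(y-\nabla P_t^*(y)),\\
(\nabla P_t^*)_\sharp(\rho_t\Leb^3)=\Leb_\Omega,
\end{cases}
\end{equation}
which has global solutions by the work of Benamou and Brenier \cite{BB} and of Cullen and Gangbo \cite{CG}. To return to \eqref{eq:SG}, the natural candidate for the velocity is
\begin{equation}\label{eq:u}
u_t(x):=[\partial_t\nabla P_t^*](\nabla P_t(x))+[\nabla^2P_t^*](\nabla P_t(x))\,J(\nabla P_t(x)-x).
\end{equation}
This formula requires the derivatives of $\nabla P^*$, in space and in time, to be functions. In space this follows from the $W^{2,1}$ theorem of De Philippis and Figalli \cite{DF}. The remaining issue is regularity in time.

Loeper \cite{Lo} bounded the time derivatives of the factors in a polar factorization, as measures, through an energy estimate for the linearized Monge-Amp\`ere equation. Combining his method with \cite{DF}, Ambrosio, Colombo, De Philippis and Figalli obtained Eulerian solutions, first on the 2-dimensional torus \cite{ACDF1} (see also \cite{Fi}) and then in convex domains of $\R^3$ \cite{ACDF2}. All the proofs we know of take this route. The linearization has to be performed on smooth solutions, and in \cite{ACDF2} it rests on the boundary regularity theory of Caffarelli and Urbas and on Schauder estimates for an oblique derivative problem. The domain, the density and the vector field are therefore regularized, and the limit is taken with the help of $L\log^kL$ bounds and of the second order stability theorem of \cite{DF2}.

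In this note we prove the main theorem of \cite{ACDF2} without these steps, by comparing the given solution with itself at two times. Let $Y_t$ be the flow of $U_t$ and let $X_t:=\nabla P_t^*\circ Y_t$. All the maps $X_t$ send $\mu:=\rho_0\Leb^3$ to the same measure. Together with Fenchel's inequality, this gives
\[
\int(X_s-X_t)\cdot z\,d\mu\le\int\Big\{P_t^*(Y_s+z)-P_t^*(Y_t)-\nabla P_t^*(Y_t)\cdot(Y_s+z-Y_t)\Big\}\,d\mu
\]
for every $z\in L^1(\mu;\R^3)$. When $s-t$ and $z$ have size $h$, the integrand on the right is a Taylor remainder of size $h^2\Delta P_t^*$, so the difference quotients of $t\mapsto X_t$ are bounded in $L^1$. Taking $z$ larger, but concentrated on a small set, shows that they are equi-integrable. The trajectories $t\mapsto X_t$ are thus absolutely continuous, and \eqref{eq:SG} is the chain rule along them. Beyond textbook facts we need only the qualitative $W^{2,1}_\loc$ regularity of \cite{DF} and Ambrosio's flow for $BV$ vector fields \cite{Am1}. Both are also used in \cite{ACDF2}.

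Several ingredients come from earlier work. Up to a relabelling of particles, $X_t$ is the Lagrangian solution of Cullen and Feldman \cite{CF}, who also observed that such a solution is Eulerian if it is regular enough in time. Absolute continuity of its trajectories was derived in \cite[Section 5]{ACDF1} from the time regularity of $\nabla P^*$; we argue in the opposite direction. Comparing optimal maps through the gap in Fenchel's inequality is a familiar device in the proof of H\"older stability estimates: see the argument of Ambrosio reported in \cite{Gi}, and \cite{LN,Car,Me}. Finally, we bound the Hessian by integrating the Laplacian by parts, as in \cite{Lo,ACDF2}.

\begin{definition}\label{def:dual}
A \emph{dual solution} is a family $(\rho_t,P_t^*)_{t\ge0}$ with the following properties:
\begin{enumerate}
\item[-] the $\rho_t$ are probability densities on $\R^3$, weakly continuous in $t$, and $\rho\in L^\infty_\loc([0,\infty),L^\infty(\R^3))$;
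\item[-] $P_t^*:\R^3\to\R$ is convex, $P_t^*(0)=0$, $\nabla P_t^*\in\overline\Omega$ a.e., and $P_t^*(y)$ is continuous in $(y,t)$;
\item[-] \eqref{eq:dual} holds, the first equation in the sense of distributions and the other two for every $t\geq 0$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:weak}
A pair $(P,u)$ is a \emph{weak Eulerian solution} of \eqref{eq:SG} when:
\begin{enumerate}
\item[-] each $P_t$ is convex, $P\in L^\infty_\loc((0,\infty),W^{1,\infty}_\loc(\Omega))$ and $|u|\in L^\infty_\loc((0,\infty),L^1_\loc(\Omega))$;
\item[-] for all $\phi\in C_c^\infty(\Omega\times[0,\infty))$,
\begin{equation}\label{eq:weak1}
\int_0^\infty\!\!\int_\Omega\Big\{\nabla P_t\,(\partial_t\phi_t+u_t\cdot\nabla\phi_t)+J(\nabla P_t-x)\,\phi_t\Big\}\,dx\,dt+\int_\Omega\nabla P_0\,\phi_0\,dx=0;
\end{equation}
\item[-] for a.e.\ $t>0$ and all $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:weak2}
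\int_\Omega u_t\cdot\nabla\psi\,dx=0.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
As in \cite{ACDF2}, the dual solution is a datum of the theorem below. The solutions considered there come from the time discretization of \cite{BB,CG} (see \cite[Theorem 3.1]{ACDF2}), and for bounded $\rho_0$ they satisfy Definition~\ref{def:dual}. The $L^\infty$ bound is not displayed in that statement. It holds because the scheme transports the density by divergence-free fields, so that the approximate densities and their weak limit do not exceed $\|\rho_0\|_\infty$. It is also implicitly used in \cite{ACDF2}, where the uniqueness theory of \cite{Am1} is applied to $\rho_t$.
\end{remark}

The result is the following. Its first assertion contains \cite[Theorem 1.3]{ACDF2}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be bounded, open and convex. Let $\rho_0$ be a probability density with $\rho_0\in L^\infty(\R^3)$, $1/\rho_0\in L^\infty_\loc(\R^3)$ and
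\[
\limsup_{|y|\to\infty}\,|y|^K\rho_0(y)<\infty\qquad\text{for some }K>4.
\]
Let $(\rho_t,P_t^*)$ be a dual solution starting from $\rho_0$, and let $P_t$ be the convex conjugate of $P_t^*$. Then $\nabla P^*\in W^{1,1}_\loc(\R^3\times[0,\infty);\R^3)$, the field $u$ in \eqref{eq:u} is well defined, and $(P,u)$ is a weak Eulerian solution of \eqref{eq:SG}.

In addition, $(1+|\nabla P|)\,|u|\in L^\infty_\loc([0,\infty),L^1(\Omega))$, and \eqref{eq:weak1}, \eqref{eq:weak2} remain valid for all $\phi\in C_c^\infty(\R^3\times[0,\infty))$ and $\psi\in C_c^\infty(\R^3)$.
\end{theorem}

\begin{remark}
We will see that $\rho_t>0$ a.e. By \cite{Mc}, $P_t^*$ is then the only convex function vanishing at the origin whose gradient sends $\rho_t\Leb^3$ to $\Leb_\Omega$, which is how it is specified in \cite{ACDF2}. The second assertion of the theorem includes the weak form of $u_t\cdot\nu_\Omega=0$, which Definition~\ref{def:weak} leaves out. On the other hand, we neither need nor reprove the intermediate $L\log^kL$ estimate on $\partial_t\nabla P^*$ obtained in \cite{ACDF2}.
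\end{remark}

\section{Space regularity of optimal maps onto a convex set}\label{sec:space}

We fix $K>4$ and $D\ge1$ with $\overline\Omega\subset B(0,D)$. We set $\jb y:=1+|y|$ and write $|E|$ for the Lebesgue measure of $E$. The condition $K>4$ will be used only through $\int_{\R^3}\jb y^{1-K}dy<\infty$.

The one result we need on the Monge-Amp\`ere equation is \cite[Theorem 1.1]{DF}, in the following qualitative form. Here $\partial w$ denotes the subdifferential.

\begin{theorem}[De Philippis--Figalli]\label{thm:DF}
Let $Z\subset\R^3$ be bounded, open and convex, and let $w\in C(\overline Z)$ be convex with $w=0$ on $\partial Z$. Suppose that there are $0<\lambda\le\Lambda<\infty$ such that $\lambda|E|\le|\partial w(E)|\le\Lambda|E|$ for all Borel sets $E\subset Z$. Then $w\in W^{2,1}_\loc(Z)$.
\end{theorem}

In the rest of this section time is frozen. We consider a probability density $\rho$ with
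\begin{equation}\label{eq:rho}
1/\rho\in L^\infty_\loc(\R^3),\qquad\rho(y)\le A\jb y^{-K}\quad\text{a.e.},
\end{equation}
and a convex function $P^*:\R^3\to\R$ with $P^*(0)=0$, $\nabla P^*\in\overline\Omega$ a.e.\ and $(\nabla P^*)_\sharp(\rho\Leb^3)=\Leb_\Omega$. Its conjugate is $P$. Constants $C$ depend only on $A$, $K$ and $D$.

\begin{lemma}[Regularity of the potentials]\label{lem:space}
\leavevmode
\begin{enumerate}
\item[(i)] $P\ge0$, $\int P\,d\Leb_\Omega\le C$, and $P$ is finite in $\Omega$. The maps $\nabla P$ and $\nabla P^*$ are a.e.\ inverse to each other, and $(\nabla P)_\sharp\Leb_\Omega=\rho\Leb^3$.
\item[(ii)] $P^*\in W^{2,1}_\loc(\R^3)$, and the function $g(y):=\jb y^{2-K}\Delta P^*(y)\ge0$ satisfies $\int_{\R^3}g\,dy\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $P\ge-P^*(0)=0$ and, for a.e.\ $y$,
\[
P(\nabla P^*(y))=y\cdot\nabla P^*(y)-P^*(y)\le2D|y|.
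\]
Integration against $\rho$ gives $\int P\,d\Leb_\Omega\le C$. Being convex, $P$ is then finite in $\Omega$ and differentiable a.e.\ there. The other claims follow from the equivalence $x\in\partial P^*(y)\Leftrightarrow y\in\partial P(x)$.

(ii) As in \cite{Caf}, the convexity of $\Omega$ gives $\partial P^*(\R^3)\subset\overline\Omega$. So, for $E$ Borel, $\partial P^*(E)$ agrees up to a null set with $\{x\in\Omega:\nabla P(x)\in E\}$, and by (i)
\[
|\partial P^*(E)|=|\Omega|\int_E\rho\,dy.
\]
If $B\subset\Omega$ is a closed ball with center $x_0$ and radius $\delta>0$, then $P^*(y)-x_0\cdot y\ge\delta|y|-\max_BP$. Hence the convex open sets $Z_n:=\{y:P^*(y)-x_0\cdot y<n\}$, which exhaust $\R^3$, are bounded. Theorem~\ref{thm:DF}, applied to $P^*(y)-x_0\cdot y-n$ on $Z_n$, gives $P^*\in W^{2,1}_\loc(\R^3)$.

Finally, for $\e>0$ the function $(\jb y^{2-K}-\e)_+$ is Lipschitz with compact support, and an integration by parts yields
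\[
\int_{\R^3}(\jb y^{2-K}-\e)_+\,\Delta P^*\,dy\le(K-2)D\int_{\R^3}\jb y^{1-K}\,dy.
\]
We conclude by letting $\e\downarrow0$.
\end{proof}

At points $y$ where $P^*$ is differentiable, define the Taylor remainder and its rescaled supremum by
\[
R(y,z):=P^*(y+z)-P^*(y)-\nabla P^*(y)\cdot z,\qquad H^r(y):=\frac1{r^2}\sup_{|z|\le r\jb y}R(y,z).
\]

\begin{lemma}[Estimate on the Taylor remainder]\label{lem:taylor}
For all $0<r\le1/4$, $M\ge0$ and Borel sets $S\subset\R^3$ we have, with the convention $0\cdot\infty=0$,
\[
\int_SH^r\rho\,dy\le C\Big(M|S|+\int_{\R^3}(g-M)_+\,dy\Big).
\]
In particular $\int_{\R^3}H^r\rho\,dy\le C$.
\end{lemma}

\begin{proof}
Put $\ell:=2r\jb y$. The ball $\{|z|\le\ell/2\}$ lies in the convex hull of the six points $\pm\ell e_i$, and $R(y,\cdot)$ is convex and nonnegative. Therefore, for a.e.\ $y$,
\[
r^2H^r(y)\le\sum_{i=1}^3\big[R(y,\ell e_i)+R(y,-\ell e_i)\big]=\ell^2\sum_{i=1}^3\int_{-1}^1(1-|\theta|)\,\partial_{ii}P^*(y+\theta\ell e_i)\,d\theta,
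\]
where we used that $P^*$ is $W^{2,1}_\loc$ on a.e.\ line parallel to a coordinate axis.

The map $\Psi_{i,\theta}(y):=y+2r\theta\jb ye_i$ differs from the identity by a $\frac12$-Lipschitz map. It is thus bi-Lipschitz, with Jacobian $1+2r\theta y_i/|y|\ge\frac12$, and $\jb{\Psi_{i,\theta}(y)}\le\frac32\jb y$. Using \eqref{eq:rho} and $0\le\partial_{ii}P^*\le\Delta P^*$, we obtain
\[
H^r(y)\rho(y)\le C\sum_{i=1}^3\int_{-1}^1g(\Psi_{i,\theta}(y))\,d\theta.
\]
Now bound $g$ by $M+(g-M)_+$, integrate over $S$, and change variables in the second term. The last claim is the case $M=0$.
\end{proof}

\section{The dual flow and the time regularity of trajectories}\label{sec:time}

We use the following theorem of Ambrosio \cite[Section 6]{Am1}. See \cite{Am2} for fields with linear growth, and \cite[Section 2]{CF} for the construction of the inverse from the backward flow.

\begin{theorem}[Flow of a divergence-free $BV$ field]\label{thm:flow}
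Let $U\in L^1_\loc([0,\infty),BV_\loc(\R^3;\R^3))$ satisfy $\nabla\cdot U_t=0$ and $|U_t(y)|\le C\jb y$. Then there is a Borel map $(a,t)\mapsto Y_t(a)\in\R^3$ such that:
\begin{enumerate}
\item[(i)] for a.e.\ $a$, $Y_t(a)=a+\int_0^tU_\tau(Y_\tau(a))\,d\tau$ for all $t\ge0$;
\item[(ii)] each $Y_t$ preserves $\Leb^3$ and has an a.e.\ inverse $Y_t^{-1}$, jointly Borel in space and time;
\item[(iii)] every weakly continuous solution $\rho\in L^\infty_\loc([0,\infty),L^1\cap L^\infty(\R^3))$ of $\partial_t\rho_t+\nabla\cdot(U_t\rho_t)=0$ satisfies $\rho_t\circ Y_t=\rho_0$ a.e., for every $t\ge0$.
\end{enumerate}
\end{theorem}

From now on we work under the assumptions of Theorem~\ref{thm:main}. Since $P_t^*$ is convex and $D$-Lipschitz, its distributional Hessian is a symmetric matrix of measures, locally bounded uniformly in $t$. As $J$ is antisymmetric, the field $U_t=J(y-\nabla P_t^*)$ is divergence-free, and Theorem~\ref{thm:flow} applies to it. Let $Y_t$ be its flow.

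\begin{lemma}[Bounds on $Y_t$ and $\rho_t$]\label{lem:bounds}
For a.e.\ $a$, all $t\ge0$ and all $0<h\le1$,
\begin{equation}\label{eq:Y}
\big||Y_t(a)|-|a|\big|\le Dt,\qquad|Y_{t+h}(a)-Y_t(a)|\le2Dh\jb{Y_t(a)}.
\end{equation}
For each $T>0$, the densities $\rho_t$, $0\le t\le T$, satisfy \eqref{eq:rho} with a common constant $A$.
\end{lemma}

\begin{proof}
Since $y\cdot Jy=0$, we have $|y\cdot U_t(y)|\le D|y|$, so $t\mapsto|Y_t(a)|$ is $D$-Lipschitz. This is the first inequality. It also gives $|U_\tau(Y_\tau)|\le|Y_t|+2D$ for $t\le\tau\le t+1$, which implies the second.

By assumption $\rho_0(a)\le A_0\jb a^{-K}$ for some $A_0$. From $\rho_t\circ Y_t=\rho_0$ and \eqref{eq:Y} we get $\rho_t(y)\le A_0(1+Dt)^K\jb y^{-K}$, and also that the essential infimum of $\rho_t$ on $B(0,r)$ is at least that of $\rho_0$ on $B(0,r+Dt)$.
\end{proof}

The results of Section~\ref{sec:space} therefore hold at every time, with constants that are uniform on bounded intervals. We denote the corresponding functions by $g_t$, $R_t$ and $H_t^r$. Note that $\nabla^2P_t^*(y)$, and hence $g_t(y)$, can be taken jointly measurable, being an a.e.\ limit of difference quotients of $P^*$. Set
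\[
\mu:=\rho_0\Leb^3,\qquad X_t:=\nabla P_t^*\circ Y_t.
\]
Then, for every $t\ge0$,
\begin{equation}\label{eq:laws}
(Y_t)_\sharp\mu=\rho_t\Leb^3,\qquad(X_t)_\sharp\mu=\Leb_\Omega,\qquad Y_t=\nabla P_t\circ X_t\quad\text{a.e.}
\end{equation}
In particular $X_t$ is bounded and $Y_t\in L^1(\mu;\R^3)$. The next lemma takes the place of the linearized Monge-Amp\`ere equation.

\begin{lemma}[Comparison of two times]\label{lem:key}
For all $s,t\ge0$ and $z\in L^1(\mu;\R^3)$,
\[
\int(X_s-X_t)\cdot z\,d\mu\le\int R_t(Y_t,Y_s-Y_t+z)\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $W\in L^1(\mu;\R^3)$. Fenchel's inequality and its equality case give
\[
X_s\cdot W\le P_t(X_s)+P_t^*(W),\qquad X_t\cdot Y_t=P_t(X_t)+P_t^*(Y_t).
\]
Subtracting, and recalling that $X_t=\nabla P_t^*(Y_t)$, we find
\[
(X_s-X_t)\cdot W\le P_t(X_s)-P_t(X_t)+R_t(Y_t,W-Y_t).
\]
By \eqref{eq:laws} and Lemma~\ref{lem:space}(i), $P_t(X_s)$ and $P_t(X_t)$ have the same finite $\mu$-integral. Hence
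\begin{equation}\label{eq:fenchel}
\int(X_s-X_t)\cdot W\,d\mu\le\int R_t(Y_t,W-Y_t)\,d\mu.
\end{equation}
Exchanging $s$ and $t$ and choosing $W=Y_s$ gives $\int(X_t-X_s)\cdot Y_s\,d\mu\le0$. Adding this to \eqref{eq:fenchel} with $W=Y_s+z$ proves the lemma.
\end{proof}

\begin{proposition}[Absolute continuity of trajectories]\label{prop:AC}
There exists $V\in L^1_\loc(\R^3\times[0,\infty);\R^3)$ such that, for every $t\ge0$,
\begin{equation}\label{eq:AC}
X_t=X_0+\int_0^tV_\tau\,d\tau\qquad\text{a.e.\ in }\R^3.
\end{equation}
Moreover, for every $T>0$ there is a constant $C$ such that
\begin{equation}\label{eq:V}
\int\jb{Y_t}\,|V_t|\,d\mu\le C\qquad\text{for a.e. }t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Fix $T>0$ and let $q_t^h:=(X_{t+h}-X_t)/h$. In this proof $C$ depends only on $T$, $\rho_0$, $K$ and $D$.

\emph{Step 1: An estimate on the difference quotients.} Let $t\in[0,T]$, $L\ge2D$, $0<h\le1/(8L)$, and let $E\subset\R^3$ be Borel. We apply Lemma~\ref{lem:key} with $s=t+h$ and
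\[
z:=Lh\,\jb{Y_t}\,\frac{q_t^h}{|q_t^h|}\,1_E\qquad(z:=0\text{ where }q_t^h=0).
\]
By \eqref{eq:Y}, the length of $Y_s-Y_t+z$ is at most $2Dh\jb{Y_t}$ outside $E$ and at most $2Lh\jb{Y_t}$ on $E$. Thus
\[
Lh^2\int_E\jb{Y_t}|q_t^h|\,d\mu\le(2Dh)^2\int H_t^{2Dh}(Y_t)\,d\mu+(2Lh)^2\int_EH_t^{2Lh}(Y_t)\,d\mu.
\]
The change of variables $y=Y_t(a)$ takes $\mu$ to $\rho_t\Leb^3$ and $E$ to a set of the same Lebesgue measure. Since $2Dh\le2Lh\le1/4$, Lemma~\ref{lem:taylor} gives, for every $M\ge0$,
\begin{equation}\label{eq:main}
\int_E\jb{Y_t}|q_t^h|\,d\mu\le\frac CL+CL\Big(M|E|+\int_{\R^3}(g_t-M)_+\,dy\Big).
\end{equation}
In particular, with $E=\R^3$, $M=0$ and $L=2D$,
\begin{equation}\label{eq:lip}
\int\jb{Y_t}|q_t^h|\,d\mu\le C\qquad\text{for all }t\in[0,T],\ 0<h\le\frac1{16D}.
\end{equation}

\emph{Step 2: Equi-integrability.} Let $G\subset\R^3\times(0,T)$ be Borel. Applying \eqref{eq:main} to its time slices, we get for $h\le1/(8L)$
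\[
\iint_G|q^h|\,\rho_0\,da\,dt\le\frac{CT}L+CL\int_0^T\!\!\int_{\R^3}(g_t-M)_+\,dy\,dt+CLM|G|.
\]
By Lemma~\ref{lem:space}(ii), $g\in L^1(\R^3\times(0,T))$. So the right-hand side is as small as we wish if we choose first $L$ large, then $M$ large, and then $|G|$ small. For $h>1/(8L)$ we simply have $|q^h|\le16DL$. Since $\rho_0$ is locally bounded from below, the family $(q^h)_{h>0}$ is bounded and equi-integrable in $L^1(B(0,r)\times(0,T))$ for every $r>0$.

\emph{Step 3: The limit $h\to0$.} By the Dunford-Pettis theorem and a diagonal argument, along some sequence $h\downarrow0$ the functions $q^h$ converge to a limit $V$ weakly in $L^1(B(0,r)\times(0,T))$, for all $r$ and $T$. By \eqref{eq:lip} the curve $t\mapsto X_t$ is continuous in $L^1(\mu)$, so we can pass to the limit in
\[
\int_0^tq_\tau^h\,d\tau=\frac1h\int_t^{t+h}X_\tau\,d\tau-\frac1h\int_0^hX_\tau\,d\tau
\]
to obtain \eqref{eq:AC}. Finally, \eqref{eq:lip} and weak lower semicontinuity give
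\[
\int_I\int_{B(0,r)}\jb{Y_t}|V_t|\,d\mu\,dt\le C|I|
\]
for every interval $I\subset[0,T]$ and every $r>0$, which implies \eqref{eq:V}.
\end{proof}

\section{From trajectories to an Eulerian solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We redefine $X_t$ as the right-hand side of \eqref{eq:AC}, which changes each $X_t$ only on a null set. For a.e.\ $a$, the curves $X_t(a)$ and $Y_t(a)$ are then locally absolutely continuous on $[0,\infty)$, with
\[
\partial_tX_t=V_t,\qquad\partial_tY_t=U_t(Y_t)=J(Y_t-X_t)\qquad\text{for a.e. }t.
\]

\emph{Step 1: The velocity field.} Let $v_t:=V_t\circ Y_t^{-1}$. By \eqref{eq:Y} and Theorem~\ref{thm:flow}(ii), $v$ is locally integrable on $\R^3\times[0,\infty)$. Given $\zeta\in C_c^\infty(\R^3\times(0,\infty))$, the function $X_t\,\zeta_t(Y_t)$ vanishes a.e.\ outside a compact subset of $\R^3\times(0,\infty)$, again by \eqref{eq:Y}. We integrate its time derivative with respect to $da\,dt$ and set $y=Y_t(a)$, obtaining
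\[
\int_0^\infty\!\!\int_{\R^3}\Big\{v_t\,\zeta_t+\nabla P_t^*\,(\partial_t\zeta_t+U_t\cdot\nabla\zeta_t)\Big\}\,dy\,dt=0.
\]
Since $|\nabla^2P_t^*|\le\Delta P_t^*$, Lemma~\ref{lem:space}(ii) shows that $\nabla^2P^*$ is locally integrable on $\R^3\times[0,\infty)$. As $U_t$ is locally bounded and divergence-free, the last term may be integrated by parts, and we find
\[
\partial_t\nabla P_t^*=v_t-\nabla^2P_t^*\,U_t
\]
in the sense of distributions. Hence $\nabla P^*\in W^{1,1}_\loc(\R^3\times[0,\infty);\R^3)$.

Because $(\nabla P_t)_\sharp\Leb_\Omega\ll\Leb^3$, the compositions in \eqref{eq:u} are well defined for a.e.\ $(x,t)$. Moreover $U_t(\nabla P_t(x))=J(\nabla P_t(x)-x)$ a.e., so \eqref{eq:u} says precisely that $u_t=v_t\circ\nabla P_t$. By \eqref{eq:laws} we conclude that
\begin{equation}\label{eq:ODE}
\partial_tX_t=u_t(X_t)\qquad\text{a.e.},
\end{equation}
and \eqref{eq:V} becomes
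\[
\int(1+|\nabla P_t|)\,|u_t|\,d\Leb_\Omega\le C\qquad\text{for a.e. }t\in[0,T].
\]
Also, by Lemma~\ref{lem:space}(i), the convex functions $P_t$, $t\in[0,T]$, are nonnegative and bounded in $L^1(\Omega)$. They are therefore uniformly bounded and uniformly Lipschitz on compact subsets of $\Omega$. This proves all the integrability claims.

\emph{Step 2: The equations.} Let $\phi\in C_c^\infty(\R^3\times[0,\infty))$. The chain rule for $t\mapsto Y_t\,\phi_t(X_t)$ and \eqref{eq:ODE} give, for a.e.\ $a$,
\[
\int_0^\infty\Big\{Y_t\,[\partial_t\phi_t+u_t\cdot\nabla\phi_t](X_t)+J(Y_t-X_t)\,\phi_t(X_t)\Big\}\,dt+Y_0\,\phi_0(X_0)=0.
\]
We integrate with respect to $\mu$; Fubini's theorem applies by \eqref{eq:Y} and \eqref{eq:V}. Since $Y_t=\nabla P_t(X_t)$ and $(X_t)_\sharp\mu=\Leb_\Omega$, the result is \eqref{eq:weak1}.

For $\psi\in C_c^\infty(\R^3)$, the quantity $\int\psi(X_t)\,d\mu=\int\psi\,d\Leb_\Omega$ does not depend on $t$. Differentiating it, we get
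\[
0=\int\nabla\psi(X_t)\cdot u_t(X_t)\,d\mu=\int\nabla\psi\cdot u_t\,d\Leb_\Omega\qquad\text{for a.e. }t.
\]
Letting $\psi$ range over a countable family dense in $C^1(\overline{B(0,D)})$, and using $u_t\in L^1(\Omega)$, we see that the exceptional set of times can be chosen independently of $\psi$. This gives \eqref{eq:weak2} and completes the proof.
\end{proof}

\end{document}
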